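\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}_{\infty}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}
\title[The extent of coarse coherence]{The extent of coarse coherence: property A, expanders, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every metric space with bounded geometry and property~A is coarsely coherent, and that every finitely generated exact group is weakly coherent. Property~A is not necessary: a permanence theorem for quotients produces coherent expanders and a finitely generated coherent group that contains an expander. On the other hand, we construct a locally finite graph which is not coarsely coherent over any nonzero ring. Whether bounded geometry alone implies coarse coherence is left open.
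\end{abstract}

\maketitle

\section{Known cases of coarse coherence}

Fix a Noetherian ring $R$ and a finitely generated group $\Gamma$. An $R[\Gamma]$-module is of \textit{type} $\FP$ if it has a resolution by finitely generated projective modules. Waldhausen's approach to the $K$-theory of group rings \cite{Wa} asks that all finitely presented modules have such resolutions, of finite length. This is a severe restriction on $\Gamma$.

Carlsson and Goldfarb \cite{CG1,CG2} proposed to ask it only of modules whose presentations respect the word metric. They verified the resulting condition, weak regular coherence, for groups with finite asymptotic dimension and a finite classifying space. Goldfarb \cite{Go} replaced finite asymptotic dimension by the straight finite decomposition complexity (sFDC) of Dranishnikov and Zarichnyi \cite{DZ}. The geometric step in these proofs shows that certain kernels are generated by elements of uniformly bounded support. Goldfarb and Grossman \cite{GG} made this step into a property of metric spaces, \textit{coarse coherence}. They enlarged the supply of examples by means of permanence theorems, the principal one being a fibering theorem.

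This body of work leaves two gaps.

(1) Among spaces with bounded geometry, sFDC implies Yu's property~A \cite{Yu,DZ}, and the constructions considered in \cite{GG} preserve property~A \cite{Gu}. So all examples obtained in this way have property~A. Yet the theory does not cover property~A itself, nor even amenable groups in general. The groups $\mathrm{Out}(F_n)$ are singled out in \cite{Go} as an undecided case.

(2) As far as we know, no metric space has been shown to fail coarse coherence, and no space with bounded geometry but without property~A has been shown to satisfy it.

\medskip

\textbf{Aims and organization.}
We address both gaps. Section~2 contains the definitions and the statements of the main theorems. In section~3 we prove that property~A implies coarse coherence for all spaces with bounded geometry. Section~4 establishes a new permanence property, for quotients, which leads outside the class of spaces with property~A. In section~5 we construct a proper metric space that is not coarsely coherent. The consequences for resolutions over group rings are in section~6. The permanence theorems of \cite{GG} are not used.

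We do not decide whether every space with bounded geometry, or every finitely generated group, is coarsely coherent: the vertex degrees in our counterexample are unbounded. We also do not know whether property~A implies coherence in the stronger sense recalled below, as sFDC does \cite{Go}.

\section{Definitions and main theorems}

Throughout, $R$ is a ring with unit and modules are left modules. Metrics are denoted by $\rho$. For a subset $S$ of a metric space $X$, the set $S[r]$ consists of the points at distance at most $r$ from some point of $S$.

\begin{Def}
An \textit{$X$-filtered module} is an $R$-module $F$ with submodules $F(S)$, $S\subset X$, which increase with $S$ and satisfy $F(\emptyset)=0$, $F(X)=F$. It is
\begin{enumerate}
\item \textit{$D$-lean} if $F(S)\subset\sum_{x\in S}F(x[D])$ for all $S$;
\item \textit{$D$-scattered} if $F=\sum_{x\in X}F(x[D])$;
\item \textit{$d$-insular} if $F(S)\cap F(U)\subset F(S[d]\cap U[d])$ for all $S$, $U$;
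\item \textit{$d$-split} if $F(S\cup U)\subset F(S[d])+F(U[d])$ for all $S$, $U$;
\item \textit{locally finitely generated} if $F(S)$ is finitely generated for bounded $S$.
\end{enumerate}
A homomorphism $f\colon F\to F'$ is \textit{$b$-controlled} if $fF(S)\subset F'(S[b])$ for all $S$. It is \textit{$b$-bicontrolled} if also $f(F)\cap F'(S)\subset fF(S[b])$ for all $S$. We omit a constant when only its existence matters.
\end{Def}

\begin{Def}[Goldfarb--Grossman \cite{GG}]\label{D:coh}
Consider the exact sequences
\[
0\to E'\xrightarrow{\ f\ }E\xrightarrow{\ g\ }E''\to0
\]
of $X$-filtered $R$-modules with $f$ and $g$ bicontrolled, $E$ lean, and $E''$ insular. The space $X$ is \textit{coarsely coherent over $R$} if $E'$ is always scattered. It is \textit{coherent over $R$} if $E'$ is always lean. When no ring is mentioned, we mean over every ring.
\end{Def}

A space has \textit{bounded geometry} if $V(r)=\sup_x|x[r]|$ is finite for every $r$. Such a space has \textit{property~A} if for all $r,\varepsilon>0$ there are $s$ and probability measures $\xi_x$ on the balls $x[s]$ such that $\|\xi_x-\xi_y\|_1<\varepsilon$ whenever $\rho(x,y)\le r$. Finitely generated groups with property~A are called \textit{exact}.

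\begin{Thm}\label{T:A}
Every metric space with bounded geometry and property~A is coarsely coherent.
\end{Thm}

The converse fails, even for groups.

\begin{Thm}\label{T:B}
There is a coherent finitely generated group of cohomological dimension at most $2$ into which an expander embeds coarsely.
\end{Thm}

Such a group has no coarse embedding in Hilbert space, so it has neither property~A nor sFDC. Still, coarse coherence is not automatic.

\begin{Thm}\label{T:C}
There is a connected locally finite graph whose vertex set, with the path metric, is not coarsely coherent over any nonzero ring.
\end{Thm}

All three proofs use a reformulation of Definition~\ref{D:coh}. A \textit{graded module} is a direct sum $P=\bigoplus_{x\in X}P_x$ of arbitrary $R$-modules, filtered by $P(S)=\bigoplus_{x\in S}P_x$. An element $p\in P$ has a finite support $\supp p$ and restrictions $p|_A\in P(A)$. A submodule $K\subset P$ is always filtered by $K(S)=K\cap P(S)$. The statement about kernels in the next lemma is due to Goldfarb \cite{Go}.

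\begin{Lem}\label{L:red}
\textup{(1)} Let $h\colon P\to F$ be a $b$-bicontrolled map from a graded module to a $d$-insular module. Then $\ker h$ is $(2b+d)$-split, and $\im h$ is $2b$-split for the filtration induced from $F$.

\textup{(2)} The space $X$ is coarsely coherent, respectively coherent, over $R$ if and only if every split submodule of a graded module is scattered, respectively lean.
\end{Lem}

\begin{proof}
(1) Let $k=p+p'\in\ker h$ with $p\in P(S)$, $p'\in P(U)$. Then $h(p)=-h(p')$ lies in $F(S[b+d]\cap U[b+d])$. So it equals $h(p'')$ for some $p''$ supported in $S[2b+d]\cap U[2b+d]$, and $k=(p-p'')+(p'+p'')$ is the required splitting. An element of $\im h\cap F(S\cup U)$ comes from $P(S[b])+P(U[b])$, which gives the second claim.

(2) Take a sequence as in Definition~\ref{D:coh}, with $f$ $b$-bicontrolled and $E$ $c$-lean. Put $P_x=E(x[c])$ and let $q\colon P\to E$ be the summation map. Then
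\[
E(S)\subset qP(S)\subset E(S[c]).
\]
Thus $gq$ is bicontrolled, and $K=\ker gq$ is split by (1). We have
\[
fE'(S)\subset qK(S[b]),\qquad qK(S)\subset fE'(S[b+c]).
\]
Hence $E'$ is scattered or lean whenever $K$ is.

Conversely, let $K\subset P$ be $d$-split, and filter $P/K$ by the images of the $P(S)$. Suppose $p\in P(S)$ and $p'\in P(U)$ have the same image. Write $p-p'=k+k'$ with $k\in K(S[d])$, $k'\in K(U[d])$. Then $p-k=p'+k'$ is supported in $S[d]\cap U[d]$. So $P/K$ is insular, and Definition~\ref{D:coh} applies to $0\to K\to P\to P/K\to0$.
\end{proof}

\section{Property A and coarse coherence}

In this section $X$ has bounded geometry, and $\|p\|$ denotes the number of points in $\supp p$. The proofs in \cite{CG1,Go} split a kernel element a bounded number of times. We allow any number of splittings and make the support shrink at each step. There is a parallel in the study of quasi-local operators, where \v{S}pakula and Zhang \cite{SZ} passed from sFDC to property~A.

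The geometric input is uniform local amenability. By a theorem of Elek \cite{El}, it is in fact equivalent to property~A.

\begin{Thm}[Brodzki--Niblo--\v{S}pakula--Willett--Wright \cite{BN}]\label{T:ULA}
Suppose $X$ has property~A. For all $r,\varepsilon>0$ there is $s$ such that every nonempty finite set $T\subset X$ has a nonempty subset $A$ of diameter at most $s$ with $|(T\setminus A)\cap A[r]|\le\varepsilon|A|$.
\end{Thm}

\begin{Def}
A submodule $K$ of a graded module is \textit{numerically split} if there are $r,\Lambda>0$ with the following property. For all $k\in K$ and $A\subset\supp k$ there is $k'\in K$ such that
\[
\bigl\|k'-k|_A\bigr\|\le\Lambda\,|\partial_kA|,\qquad\text{where }\partial_kA=(\supp k\setminus A)\cap A[r].
\]
A map $h$ of graded modules has \textit{linear filling} if there is $C$ such that every $q\in\im h$ has a preimage $p$ with $\|p\|\le C\|q\|$.
\end{Def}

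\begin{Lem}\label{L:num}
Split submodules of graded modules are numerically split. So are the kernels of controlled maps of graded modules with linear filling.
\end{Lem}

\begin{proof}
Let $d>0$ be a splitting or control constant, and take $r=2d$. Given $k$ and $A$, put $B=\supp k\setminus A$. Then $A[d]\cap B[d]$ is contained in $(\partial_kA)[d]$, so it has at most $V(d)|\partial_kA|$ points.

In the first case write $k=k'+k''$ with $k'\in K(A[d])$, $k''\in K(B[d])$. Then $k'-k|_A=k|_B-k''$ is supported in $A[d]\cap B[d]$.

In the second case $h(k|_A)=-h(k|_B)$ is supported in $A[d]\cap B[d]$. It has a preimage $p$ with $\|p\|\le CV(d)|\partial_kA|$, and we take $k'=k|_A-p$.
\end{proof}

\begin{Prop}\label{P:fol}
Suppose $X$ has property~A and $K$ is numerically split. There is $D$ such that every $k\in K$ is a sum of at most $3\|k\|$ elements of $K$ whose supports have diameter at most $D$.
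\end{Prop}

\begin{proof}
Let $s$ be given by Theorem~\ref{T:ULA} for $r$ and $\varepsilon=1/(2\Lambda)$, and put $D=2rV(s)$. We use induction on $\|k\|$. For $k\ne0$, the theorem gives a nonempty $A\subset\supp k$ with $|A|\le V(s)$ and an element $k'\in K$ with $\|k'-k|_A\|\le|A|/2$. Therefore
\[
\|k'\|\le\tfrac32|A|\le2V(s),\qquad\|k-k'\|\le\|k\|-\tfrac12|A|.
\]
Join two points of $\supp k'$ when their distance is at most $r$. Each component $A'$ of this graph has diameter at most $D$. Also $\partial_{k'}A'=\emptyset$, which forces $k'|_{A'}\in K$. So $k'$ is a sum of at most $\frac32|A|$ elements of the required kind. By induction, $k-k'$ is a sum of at most $3\|k\|-\frac32|A|$ such elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
By Lemma~\ref{L:num} and Proposition~\ref{P:fol}, every split submodule of a graded module is scattered. Now apply Lemma~\ref{L:red}.
\end{proof}

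\section{Quotient permanence and applications}

Let $Z$ be a metric space with finite balls and finite asymptotic dimension $a$. Thus, for every $r$, it is covered by $a+1$ uniformly bounded families of sets, with distinct members of each family more than $r$ apart. Quotients of $Z$ carry the metric given by the distance between orbits.

A quotient which resembles $Z$ on large balls need not have property~A; see Pillon \cite{Pi} for the weaker forms of that property which survive. For coherence, the obstruction to passing from balls to the whole quotient turns out to lie in group homology.

\begin{Thm}[Quotient Permanence]\label{T:Q}
For every $d>0$ there is $L=L(Z,d)$ with the following property. Suppose a group $N$ with $\cd N\le n<\infty$ acts on $Z$ by isometries, and $\rho(z,gz)>L$ for all $z\in Z$ and $g\ne1$. Then every $d$-split submodule of a graded module over $Z/N$ is $D$-lean, where $D$ depends only on $Z$, $d$, $n$.
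\end{Thm}

Call a submodule $K$ of a graded module $P$ \textit{$(d,\ell)$-split} if, for every $k\in K$ and every set $A$ of diameter at most $\ell$, there is $k'\in K$ with
\begin{equation}\label{E:loc}
k'|_A=k|_A,\qquad\supp k'\subset(A[d]\cap\supp k)[d].
\end{equation}
If $K$ is $d$-split then such a $k'$ exists for every set $A$: split $k$ along $\supp k\cap A[d]$ and $\supp k\setminus A[d]$.

Given $K\subset P$ over $Z$ and a number $\ell$, define a graded module $Q$ and an $\ell$-controlled map $\sigma\colon P\to Q$ by
\[
Q_z=P(z[\ell])\big/\{k|_{z[\ell]}:k\in K\},\qquad\sigma(p)_z=\text{the class of }p|_{z[\ell]}.
\]
The next lemma is a local version of the theorem of Carlsson and Goldfarb \cite{CG1,CG2} on leanness of kernels.

\begin{Lem}\label{L:clean}
For every $d>0$ there is $\ell=\ell(Z,d)$ such that every $(d,\ell)$-split submodule $K\subset P$ over $Z$ is $2\ell$-lean, $K=\ker\sigma$, and $\sigma$ is $\ell$-bicontrolled.
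\end{Lem}

\begin{proof}
Put $c=(a+1)d$. Cover $Z$ by families $\mathcal U_0,\dots,\mathcal U_a$ of sets of diameter at most $s$, with distinct members of each family more than $2c+4d$ apart. Let $\ell=s+2c+4d$.

Take $p\in P$ and put $T=\supp\sigma(p)$. Call a member $U$ of the cover \textit{remote} if $U\not\subset T$. In that case $p$ agrees with an element of $K$ on $U[c+d]$. We construct $p_0=p,p_1,\dots,p_{a+1}$, all congruent to $p$ modulo $K$.

Given $p_j$ and a remote $U\in\mathcal U_j$, choose $k\in K$ that agrees with $p_j$ on $U[c+d]$, and apply \eqref{E:loc} with $A=U[c]$. We obtain $k_U\in K$ which agrees with $p_j$ on $U[c]$ and is supported in $(U[c+d]\cap\supp p_j)[d]$. The sets $U[c+2d]$, $U\in\mathcal U_j$, are disjoint, so only finitely many $k_U$ are nonzero. Put $p_{j+1}=p_j-\sum_Uk_U$. This element vanishes on $U[c]$ for every remote $U\in\mathcal U_j$, and its support lies in $(\supp p_j)[d]$.

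It follows that $p_{a+1}$ vanishes on every remote set, so $p_{a+1}\in P(T)$. Since $\sigma(p_{a+1})=\sigma(p)$, the map $\sigma$ is $\ell$-bicontrolled. If $T=\emptyset$, then $p$ is the sum of all the $k_U$, so $p\in K$. Each $\supp k_U$ has diameter at most $\ell$ and lies in $(\supp p)[c]$. Hence $K$ is $2\ell$-lean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Q}]
Let $\ell=\ell(Z,d)$, $r=\ell+2d$, and $L=12r$. The projection $\pi\colon Z\to X=Z/N$ maps each ball of radius $3r$ isometrically onto a ball of the same radius. We use this to identify such balls. Let $K\subset P$ be $d$-split over $X$.

\textit{Lifting $K$.} Define a graded module $Q^0$ over $Z$ by $Q^0_z=P_{\pi z}$. Summation over orbits gives a map $\pi_*\colon Q^0\to P$, which identifies $P$ with the coinvariants $(Q^0)_N$. Let $\widetilde K\subset Q^0$ be generated by those elements of $\pi_*^{-1}K$ that are supported in a ball of radius $r$. It is $N$-invariant.

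Every element of $\widetilde K$ agrees on a given ball $z[r]$ with an element of $K$. Indeed, we may discard the generators whose supports miss $z[r]$, and the others are supported in $z[3r]$. Conversely, if $k\in K$ and $A\subset(\pi z)[\ell]$, then the element $k'\in K$ in \eqref{E:loc} is supported in $(\pi z)[r]$, so it lifts to $\widetilde K$. Consequently $\widetilde K$ is $(d,\ell)$-split, and $K$ and $\widetilde K$ have the same restrictions to corresponding balls of radius $\ell$.

By Lemma~\ref{L:clean}, $\widetilde K$ is $2\ell$-lean and is the kernel of a bicontrolled equivariant map $\sigma\colon Q^0\to Q^1$. The induced map $P\to(Q^1)_N$ records restrictions to balls of radius $\ell$ modulo restrictions of elements of $K$. Thus it vanishes on $K$.

\textit{A coresolution.} The image of $\sigma$ is split by Lemma~\ref{L:red}, so Lemma~\ref{L:clean} applies to it with new constants. Repeating this, we get an equivariant exact sequence
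\[
0\to\widetilde K\to Q^0\xrightarrow{\ \sigma\ }Q^1\xrightarrow{\ \sigma\ }\cdots\xrightarrow{\ \sigma\ }Q^{n+1}.
\]
The $Q^j$ are graded, and the maps $\sigma$ are $b$-bicontrolled for some $b$ that depends only on $Z$, $d$, $n$.

Choose a projective resolution $0\to F_n\to\dots\to F_0\to\Z\to0$ over $\Z[N]$, with differential $\partial$. For $S\subset X$ put $C_i^j(S)=F_i\otimes_NQ^j(\pi^{-1}S)$. The action on $Z$ is free, so $Q^j(\pi^{-1}S)$ is induced from the trivial subgroup. Therefore $C_*^j(S)$ is a resolution of $Q^j(\pi^{-1}S)_N$.

Since $F_i$ is flat, an element of $C_i^j(S)$ killed by $\sigma$ lies in $\sigma C_i^{j-1}(S[b])$ when $1\le j\le n$. When $j=0$, it lies in $F_i\otimes_N\widetilde K(\pi^{-1}S)$.

\textit{The diagram chase.} Lift a given $k\in K(S)$ to $u_0\in C_0^0(S)$. Because $k$ maps to zero in $(Q^1)_N$, we can choose successively
\[
u_j\in C_j^j(S[jb]),\qquad\partial u_j=\sigma u_{j-1}\qquad(1\le j\le n+1).
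\]
Here $u_{n+1}=0$, so $\sigma u_n=0$. Starting from $v_n=0$, choose by descending induction
\[
v_{j-1}\in C_j^{j-1}(S[(2n-j+1)b]),\qquad\sigma v_{j-1}=u_j-\partial v_j\qquad(n\ge j\ge1).
\]
At every stage $\sigma(u_j-\partial v_j)=0$, and this also holds for $j=0$. So $u_0-\partial v_0$ lies in $F_0\otimes_N\widetilde K(\pi^{-1}(S[2nb]))$. Applying the augmentation gives
\[
k\in\pi_*\widetilde K(\pi^{-1}(S[2nb])).
\]
Since $\widetilde K$ is $2\ell$-lean and $\pi_*\widetilde K\subset K$, the module $K$ is $(2nb+2\ell)$-lean.
\end{proof}

\begin{Cor}
Let $X$ be a coarse disjoint union of finite quotients $X_j=Z/N_j$. Suppose that the numbers $\cd N_j$ are bounded and that $\inf\{\rho(z,gz):z\in Z,\ 1\ne g\in N_j\}$ tends to infinity. Then $X$ is coherent.
\end{Cor}

\begin{proof}
Let $K$ be $d$-split. For all large $j$, Theorem~\ref{T:Q} applies to $X_j$, and $X_j$ is more than $d$ away from its complement. Then $K$ is the direct sum of the corresponding $d$-split modules $K(X_j)$ and a module with bounded support. The former are lean with a common constant.
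\end{proof}

\begin{Ex}
Taking for $Z$ a regular tree, we find that every sequence of finite regular graphs of fixed degree with girth tending to infinity is coherent. This includes expanders. The corollary also covers all box spaces of groups with finite asymptotic dimension and finite cohomological dimension.
\end{Ex}

\begin{proof}[Proof of Theorem \ref{T:B}]
Osajda \cite{Os} constructed an expander $(\Theta_n)$, with girths tending to infinity, and a labelling of it by a finite alphabet that satisfies the graphical $C'(1/6)$ condition. For $I\subset\mathbb N$, let $G_I$ be the group generated by the alphabet, with relators the labels of the cycles in the graphs $\Theta_n$, $n\in I$. We use the following facts of graphical small cancellation theory \cite{Ol,Gr}.
\begin{enumerate}
\item $\cd G_I\le2$, and $G_I$ is hyperbolic if $I$ is finite.
\item If $I$ is infinite, the coarse disjoint union of the $\Theta_n$, $n\in I$, embeds coarsely in $G_I$.
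\item (Greendlinger's lemma.) A nonempty cyclically reduced word that is trivial in $G_I$ contains, cyclically, more than half of the label of a simple cycle in some $\Theta_n$, $n\in I$.
\end{enumerate}

We choose $I=\{n_1<n_2<\cdots\}$ inductively, starting with $n_1=1$. The group $Z_j=G_{\{n_1,\dots,n_j\}}$ is hyperbolic, so it has finite asymptotic dimension \cite{Ro}. Choose $n_{j+1}>n_j$ so that all $\Theta_n$ with $n\ge n_{j+1}$ have girth greater than $2L(Z_j,j)$.

By (3) and induction on length, a word of length at most $L(Z_j,j)$ that is trivial in $G_I$ is already trivial in $Z_j$. So the kernel $N$ of $Z_j\to G_I$, which is normal, moves every point of $Z_j$ by more than $L(Z_j,j)$. Also $\cd N\le2$, and the quotient metric on $Z_j/N=G_I$ is the word metric. By Theorem~\ref{T:Q}, every $j$-split submodule of a graded module over $G_I$ is lean. As $j$ is arbitrary, $G_I$ is coherent by Lemma~\ref{L:red}.
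\end{proof}

\section{A space that is not coarsely coherent}

Let $R\ne0$. The graph in Theorem~\ref{T:C} will be a tower of products of Hamming cubes. We make a submodule split by adjoining, for each subset $A$, a formal cut-off function $x_A$. It equals $1$ on $A$, equals $0$ far from $A$, and is a free variable in between. Each splitting raises polynomial degree by one and moves one level up the tower. If the submodule were scattered, we would obtain a partition of unity of low degree, and we will show that none exists.

The obstruction comes from concentration of measure, in the spirit of \cite{GM}, combined with a form of the random cones used in \cite{Gm}. We begin with the cones.

For a finite nonempty set $W$, regard $\Omega=W^L$ as the vertex set of the product of $L$ copies of the full simplex on $W$. A cell is identified with its vertex set, which is a product of $L$ nonempty subsets of $W$. If $i$ is the $s$-th element of a finite ordered set $I$, we write $[i:I]=(-1)^s$.

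\begin{Lem}\label{L:dodge}
For all $m,L\ge1$ there is $\varepsilon>0$ with the following property. Let $(S_i)_{i\in\mathcal I}$ be a finite ordered family of subsets of $\Omega=W^L$, each of density at most $\varepsilon$. Then there are integral cellular $|I|$-chains $\gamma_I$, for $I\subset\mathcal I$ with $|I|\le m$, such that $\gamma_\emptyset$ is a vertex and every cell occurring in
\[
\beta_I=\partial\gamma_I-\sum_{i\in I}[i:I]\,\gamma_{I\setminus i}
\]
is disjoint from $S_i$ for at least one $i\in I$.
\end{Lem}

\begin{proof}
A \textit{flag} is a sequence $J_0\subsetneq\dots\subsetneq J_k$ of subsets of $\mathcal I$ of size at most $m$. A \textit{pattern} for it is a map $\theta\colon\{1,\dots,L\}\to\{0,\dots,k,*\}$. Once points $v_J\in\Omega$ are given, a pattern defines a random point of $\Omega$. Its $l$-th coordinate is that of $v_{J_{\theta(l)}}$ if $\theta(l)\ne*$, and the other coordinates are independent and uniform.

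Choose $C=C(m,L)>1$ larger than the number of triples consisting of a flag that ends in any one given set, an element $i\in J_0$, and a pattern. Put $\varepsilon=C^{-m-1}$. We select the $v_J$ in order of increasing $|J|$ so that, for every such triple,
\begin{equation}\label{E:prob}
\text{the random point lies in $S_i$ with probability at most $C^{|J_k|}\varepsilon$.}
\end{equation}
The point $v_\emptyset$ is arbitrary. For $J\ne\emptyset$, take $v_J$ uniformly at random and consider a triple with $J_k=J$. The expected value of the probability in \eqref{E:prob} is the probability for the pattern in which $k$ is replaced by $*$. This is at most $C^{|J|-1}\varepsilon$, by induction if $k>0$ and by hypothesis if $k=0$. By Markov's inequality, \eqref{E:prob} fails for this triple with probability at most $1/C$. So some $v_J$ works for all the triples.

To a flag assign the smallest cell containing $v_{J_0},\dots,v_{J_k}$. Its vertices are given by the patterns without stars. Since $C^m\varepsilon<1$, this cell is disjoint from $S_i$ for every $i\in J_0$. These closed cells form an acyclic carrier on the simplicial complex of flags, so they carry an augmentation preserving chain map.

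The flags of subsets of $I$ triangulate the cube $[0,1]^I$. Let $\gamma_I$ be the image of its fundamental chain. The facets through the origin contribute $\sum_i[i:I]\gamma_{I\setminus i}$ to $\partial\gamma_I$. The other facets consist of flags with $\emptyset\ne J_0\subset I$.
\end{proof}

\begin{Def}
Let $\cR$ be a polynomial ring over $R$ in finitely many central variables $x_a$. A \textit{literal} is a pair $i=(a,e)$ with $e\in\{0,1\}$, and we put $\lambda_i=x_a-e$. A \textit{system} on a finite metric space $Y$ is a family $g=(g_i)$ of $1$-Lipschitz real functions, one for each literal, such that
\[
g_{(a,0)}+g_{(a,1)}\le-1\quad\text{for all }a.
\]
The literal $i$ is \textit{active} on $\tau\subset Y$ if $g_i>0$ at some point of $\tau$. Let $\fa(\tau)$ be the ideal generated by the $\lambda_i$ with $i$ active on $\tau$. If $\tau$ has diameter at most $1$, then at most one literal of each variable is active on it. In that case $\cR/\fa(\tau)$ is the polynomial ring in the remaining variables.

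A \textit{section} is a family of elements $p(y)\in\cR/\fa(y)$, $y\in Y$, such that $p(y)\equiv p(y')$ modulo $\fa(\{y,y'\})$ whenever $\rho(y,y')\le1$. Its degree is the largest degree of the $p(y)$. The module of sections of degree at most $m$ is denoted by $\cS_m(Y,g)$.
\end{Def}

Products of metric spaces will carry the maximum metric.

\begin{Lem}\label{L:avg}
Let $Y$ be a finite metric space, $m,L\ge1$ integers, and $\eta>0$. Give $\Omega=(\{0,1\}^n)^L$ the Hamming metric on $nL$ bits, divided by $mn$. If $n$ is large enough, the following holds for every $\cR$ and every system $g$ on $Y\times\Omega$ for which
\[
\bar g_i(y)=\eta+\frac1{|\Omega|}\sum_{\omega\in\Omega}g_i(y,\omega)
\]
is a system on $Y$. There is an additive map $\phi\colon\cS_m(Y\times\Omega,g)\to\cS_m(Y,\bar g)$ which does not increase degrees and satisfies
\[
\phi(1)=1,\qquad\phi(x_ap)=x_a\phi(p)\quad\text{whenever }\deg p<m.
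\]
\end{Lem}

\begin{proof}
Let $S_i$ be the set of $\omega$ such that $g_i(y,\omega)>\bar g_i(y)$ for some $y\in Y$. The function $g_i(y,\cdot)$ depends on $nL$ independent bits, each of which changes it by at most $1/(mn)$. Its variance is therefore at most $L/(m^2n)$. By Chebyshev's inequality, $S_i$ has density at most $|Y|L/(\eta^2m^2n)$. For large $n$ we may order the literals and apply Lemma~\ref{L:dodge} with $W=\{0,1\}^n$. Fix the resulting chains $\gamma_I$. We write $\bar\fa$ for the ideals defined by $\bar g$.

\textit{Koszul complexes.} Let $\tau\subset Y$ be nonempty and of diameter at most $1$. A cell $\sigma$ of dimension at most $m$ has at most $m$ nontrivial factors, so $\tau\times\sigma$ also has diameter at most $1$. Put
\[
\cK_k(\sigma)=\bigoplus_I\cR_{\le m-k}\,\xi_I,\qquad\kappa(\xi_I)=\sum_{i\in I}[i:I]\,\lambda_i\,\xi_{I\setminus i}.
\]
Here $I$ runs over the $k$-element sets of literals active on $\tau\times\sigma$, and $\cR_{\le j}$ consists of the polynomials of degree at most $j$. After a translation of the variables, this is a sum of homogeneous components of the Koszul complex on a set of distinct variables. So it is exact in positive degrees, and
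\[
\kappa\cK_1(\sigma)=\cR_{\le m}\cap\fa(\tau\times\sigma).
\]
These complexes increase with $\sigma$. Hence the cellular coboundary $\partial^*$ acts on cochains $u$ with $u(\sigma)\in\cK_k(\sigma)$, on the $m$-skeleton, and commutes with $\kappa$.

A \textit{zigzag} over $\tau$ for $p\in\cS_m(Y\times\Omega,g)$ is a sequence $u^0,\dots,u^m$, where $u^k$ is a $k$-cochain with values in $\cK_k$, such that
\[
u^0(\omega)\equiv p(y,\omega)\bmod\fa(\tau\times\{\omega\})\quad(y\in\tau),\qquad\partial^*u^k=\kappa u^{k+1}\quad(k<m).
\]
Zigzags exist by exactness, because $p$ is a section. For a $k$-cochain $u=\sum_Iu_I\xi_I$ with values in $\cK_k$, put
\[
\langle u\rangle=\sum_{|I|=k}\lambda_I\,u_I(\gamma_I)\in\cR_{\le m},\qquad\text{where }\lambda_I=\prod_{i\in I}\lambda_i.
\]
Define $\phi_\tau(p)$ to be the class of $\sum_k(-1)^k\langle u^k\rangle$ modulo $\bar\fa(\tau)$.

\textit{Independence of the zigzag.} If $v$ is a $k$-cochain with values in $\cK_{k+1}$, and $k<m$, then
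\begin{equation}\label{E:stokes}
\langle\partial^*v\rangle-\langle\kappa v\rangle=\sum_{|I|=k+1}\lambda_I\,v_I(\beta_I).
\end{equation}
We claim that each term on the right lies in $\bar\fa(\tau)$. This is clear if some $i\in I$ is active on $\tau$ for $\bar g$. Otherwise $\bar g_i\le0$ on $\tau$ for all $i\in I$. A cell $\sigma$ with $v_I(\sigma)\ne0$ has all $i\in I$ active on $\tau\times\sigma$, so it meets all the sets $S_i$, $i\in I$. No such cell occurs in $\beta_I$, and thus $v_I(\beta_I)=0$.

By exactness and induction on $k$, the difference of two zigzags for $p$ has the form $u^k=\partial^*v^{k-1}+\kappa v^k$. Here $v^{-1}=0$, and $v^m=0$ because $\cK_{m+1}=0$. So $\sum_k(-1)^k\langle u^k\rangle$ is an alternating sum of the expressions \eqref{E:stokes}. Therefore $\phi_\tau(p)$ is well defined, and it is additive in $p$.

\textit{The map $\phi$.} Put $\phi(p)(y)=\phi_{\{y\}}(p)$. If $\rho(y,y')\le1$, then zigzags over $\{y\}$ and over $\{y'\}$ are both zigzags over $\{y,y'\}$. So $\phi(p)$ is a section.

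If $\deg p\le m'\le m$, we can construct the zigzag in the subcomplexes defined with $m'$ in place of $m$. This shows that $\deg\phi(p)\le m'$. When $m'<m$, multiplying that zigzag by $x_a$ gives a zigzag for $x_ap$. Finally, $(1,0,\dots,0)$ is a zigzag for $1$, and $\gamma_\emptyset$ is a vertex, so $\phi(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
\textit{The graph.} Let $Y_0$ be a point. Inductively put $Y_j=Y_{j-1}\times\Omega_j$, where $\Omega_j$ is given by Lemma~\ref{L:avg} for
\[
Y=Y_{j-1},\qquad m=j,\qquad L=2j(j+5),\qquad\eta=2^{-j}.
\]
The choice of $n$ there does not depend on $R$. The mean distance from any point of $\Omega_j$ is $L/(2m)=j+5$.

The graph $X$ has vertex set $\bigsqcup_{t\ge0}Y_t$. A \textit{horizontal} edge joins distinct points of $Y_t$ with $\rho\le1$. A \textit{vertical} edge joins each point of $Y_{t+1}$ to its projection in $Y_t$. Below, $\rho$ denotes the metric of a level $Y_t$, while enlargements $S[r]$ refer to the path metric of $X$. Two points of $Y_t$ with $\rho\le4$ are joined by at most four horizontal edges.

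\textit{The modules.} Let $\cR_t$ be the polynomial ring in a variable $w$ and in variables $x_A$, one for each nonempty $A\subset Y_s$ with $s\le t$. We also set $x_\emptyset=0$. For $y\in Y_t$, let $f_A(y)$ be the $\rho$-distance from the projection of $y$ in $Y_s$ to $A$. Define a system on $Y_t$ by
\[
g_{(A,1)}=1-f_A,\qquad g_{(A,0)}=f_A-4,\qquad g_{(w,0)}=g_{(w,1)}=-2.
\]
Thus $x_A=1$ where $f_A<1$, $x_A=0$ where $f_A>4$, and $w$ is never specialized.

Let $M_t$ be the module of all families $p(y)\in\cR_t/\fa(y)$, $y\in Y_t$, of degree at most $t$, and let $\cS_t\subset M_t$ consist of the sections. Pullback is an injection $\iota\colon M_t\to M_{t+1}$ which preserves sections.

For $y\in Y_t$, let $P_y$ be the direct sum of the parts of degree at most $t$ in $\cR_t/\fa(y)$ and in the rings $\cR_t/\fa(\{y,y'\})$, where $y'$ runs over the horizontal neighbors of $y$. This is a finitely generated free $R$-module. For $p=(p_t)\in\prod_tM_t$, with $p_{-1}=0$, put
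\[
(\delta p)_y=\Bigl((p_t-\iota p_{t-1})(y),\ \bigl(p_t(y)-p_t(y')\bigr)_{y'}\Bigr)\in P_y.
\]
The map $\delta$ is injective. Let $K\subset P=\bigoplus_yP_y$ consist of those $\delta p$ that have finite support.

We record two kinds of elements of $K$. If $p$ is concentrated at one vertex $z$, then $\delta p\in K(z[1])$. If $s\in\cS_t$, let $s^\uparrow$ be the sequence that is zero below level $t$ and equals $s,\iota s,\iota^2s,\dots$ from level $t$ on. Then $\delta s^\uparrow$ has the same support as $s$.

\textit{The module $K$ is $11$-split.} Let $k=\delta p$ have finite support $T\subset S\cup U$, and put $T_t=T\cap Y_t$. Define
\[
q_0=0,\qquad q_{t+1}=(1-x_{T_t})\,\iota p_t.
\]
The family $p_t$ can violate the condition for a section only on edges with endpoints in $T_t$, and $1-x_{T_t}$ vanishes there. Hence $q_{t+1}\in\cS_{t+1}$. Since $p_0$ is supported in $T$ and
\[
p_{t+1}-q_{t+1}=(p_{t+1}-\iota p_t)+x_{T_t}\,\iota p_t,
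\]
the sequence $p-q$ is supported in the finite set $T[5]$. Decomposing it vertex by vertex gives $\delta(p-q)\in K(S[6])+K(U[6])$.

It follows that $\delta q$ is supported in $T[6]$. So $q$ is a finite sum of sequences $s^\uparrow$, where $s=q_t-\iota q_{t-1}\in\cS_t$ is supported in $S[6]\cup U[6]$. For such an $s$, put $A=S[6]\cap Y_t$ and
\[
s'=x_A\,\iota s,\qquad s''=(1-x_A)\,\iota s.
\]
These elements of $\cS_{t+1}$ are supported in $S[11]$ and $U[7]$, respectively. The sequence $s^\uparrow-(s')^\uparrow-(s'')^\uparrow$ equals $s$ on level $t$ and vanishes elsewhere, so its image under $\delta$ lies in $K(S[7])+K(U[7])$. Altogether, $k\in K(S[11])+K(U[11])$.

\textit{The module $K$ is not scattered.} Suppose it is $D$-scattered for an integer $D\ge1$. Consider the section $w^{3D}\in\cS_{3D}$. Because $\delta$ is injective, we can write
\[
(w^{3D})^\uparrow=\sum_\nu p^\nu,\qquad\delta p^\nu\in K(z_\nu[D]),\qquad z_\nu\in Y_{t_\nu},
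\]
with finitely many terms. Fix $J\ge3D$ larger than all the $t_\nu+D$. Then $p^\nu_J$ is a section. It is pulled back from level $t_\nu+D$, so its degree is at most $t_\nu+D$.

Let $s_\nu$ be the coefficient of $w^{3D}$ in $p^\nu_J$. It is a section of degree at most $t_\nu-2D$, and $\sum_\nu s_\nu=1$. Discard the $s_\nu$ that vanish, and put $j_\nu=t_\nu-D$. Then $j_\nu\ge D$ and $\deg s_\nu<j_\nu$.

If $s_\nu(y)\ne0$, then $y$ or one of its projections lies in $z_\nu[D]$. A path of length at most $D$ from $z_\nu$ never goes below level $j_\nu$, and each of its edges moves the $\Omega_{j_\nu}$-coordinate by at most $1$. So that coordinate of $y$ lies in a fixed ball $B_\nu\subset\Omega_{j_\nu}$ of radius $D$. With $A_\nu=Y_{j_\nu-1}\times B_\nu$ we get $s_\nu=x_{A_\nu}s_\nu$. The function $f_{A_\nu}$ depends only on the $\Omega_{j_\nu}$-coordinate, and its mean is at least $j_\nu+5-D\ge5$.

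We now average out $\Omega_J,\dots,\Omega_1$ in turn, keeping the ring $\cR_J$. Let $g^J$ be the given system on $Y_J$. Obtain $g^{j-1}$ from $g^j$ as in Lemma~\ref{L:avg}, with $\eta=2^{-j}$. All of these are systems, since $g^j_{(a,0)}+g^j_{(a,1)}\le-3+2\sum_{l\ge1}2^{-l}=-1$. For $j<j_\nu$, the literal $(A_\nu,0)$ is active at every point of $Y_j$, so $x_{A_\nu}$ annihilates all sections for $g^j$.

We claim that for each $0\le j\le J$ there are sections $s_\nu^j$ on $Y_j$, for the system $g^j$, with
\begin{equation}\label{E:unity}
1=\sum_{\nu\,:\,j_\nu\le j}x_{A_\nu}s_\nu^j,\qquad\deg s_\nu^j<j_\nu.
\end{equation}
This holds for $j=J$. Given \eqref{E:unity} for some $j\ge1$, apply the map $\phi$ of Lemma~\ref{L:avg} with $m=j$. We get $1=\sum x_{A_\nu}\phi(s_\nu^j)$ on $Y_{j-1}$. Degrees have not increased, and the terms with $j_\nu=j$ vanish. This is \eqref{E:unity} for $j-1$.

For $j=0$ the sum is empty, so $1=0$ in a polynomial ring over $R$. This contradiction shows that $K$ is not scattered, and Lemma~\ref{L:red} completes the proof.
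\end{proof}

In this example $P$ and $P/K$ are both lean, insular, and locally finitely generated. So imposing local finiteness on these terms of the sequence in Definition~\ref{D:coh} would not remove the counterexample.

\section{Coarse regular coherence of exact groups}

Let $\Gamma$ be a finitely generated group with a left invariant word metric. A \textit{$\Gamma$-module} is an $R[\Gamma]$-module $F$ with a $\Gamma$-filtration by $R$-submodules such that $F(\gamma S)=\gamma F(S)$. A free module $R[\Gamma]^n$ is graded by the summands $\gamma R^n$. An \textit{admissible presentation} of a module exhibits it as the cokernel of a bicontrolled $R[\Gamma]$-map between finitely generated free modules.

Weak coherence of $\Gamma$ requires the modules with admissible presentations to be of type $\FP$, and weak regular coherence requires them to have finite resolutions of this kind. Coarse regular coherence makes the latter demand on lean, insular, locally finitely generated $\Gamma$-modules \cite{GG}.

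Knowing that one kernel is scattered does not tell us that the next map in a resolution is bicontrolled. For exact groups we therefore argue directly, and carry linear filling through the induction. The coherent case of the following theorem is the argument of \cite{Go}.

\begin{Thm}\label{T:FP}
Suppose $R$ is left Noetherian and $\Gamma$ is exact or coherent. Let $F$ be a lean, insular, locally finitely generated $\Gamma$-module, or a module with an admissible presentation. Then $F$ has a resolution by finitely generated free $R[\Gamma]$-modules. In particular, $\Gamma$ is weakly coherent.
\end{Thm}

\begin{proof}
Let $M$ be a locally finitely generated $\Gamma$-module and $D\ge0$. A finite set of generators of $M(1[D])$ defines an $R[\Gamma]$-map $h_D\colon R[\Gamma]^n\to M$ which sends $\gamma R^n$ onto $M(\gamma[D])$. It is $D$-controlled. If $M$ is $D$-lean, it is a $D$-bicontrolled surjection.

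By Lemma~\ref{L:red}(1), applied to $h_D$ or to the presentation, we have $F\cong P/K$ with $P$ finitely generated and free and $K$ a split $R[\Gamma]$-submodule. Since $R$ is Noetherian, every $R[\Gamma]$-submodule of a finitely generated free module is locally finitely generated.

Suppose $\Gamma$ is coherent. Then $K$ is $D$-lean for some $D$. The map $h_D$ for $K$ is a bicontrolled surjection, its kernel is split by Lemma~\ref{L:red}(1), and we can repeat the step.

Suppose $\Gamma$ is exact. By Lemma~\ref{L:num}, $K$ is numerically split. Take $D$ from Proposition~\ref{P:fol}. Every $k\in K$ is a sum of at most $3\|k\|$ elements of the modules $K(\gamma[D])$, so $k=h_D(p)$ with $\|p\|\le3\|k\|$. Thus $h_D\colon R[\Gamma]^n\to P$ has image $K$ and has linear filling. Its kernel is numerically split by Lemma~\ref{L:num}, and again we can repeat the step.
\end{proof}

\begin{Cor}\label{C:reg}
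Let $R$ be a commutative Noetherian ring of finite global dimension, and let $\Gamma$ be exact or coherent. Suppose that $\cd\Gamma<\infty$, or that $\Gamma$ is torsion-free and belongs to Kropholler's class $\mathrm{LH}\mathcal F$. Then $\Gamma$ is coarsely regular coherent and weakly regular coherent relative to $R$.
\end{Cor}

\begin{proof}
By Theorem~\ref{T:FP}, it suffices to see that modules of type $\FP$ have finite projective dimension. If $\cd\Gamma<\infty$, the ring $R[\Gamma]$ has finite global dimension. For $\Gamma$ in $\mathrm{LH}\mathcal F$, a module of type $\FP$ has finite projective dimension provided it does so over $R[H]$ for every finite subgroup $H$ \cite{CK}. In the torsion-free case this is a condition over $R$ alone.
\end{proof}

In particular, all finitely generated amenable groups are weakly coherent. The group $\mathrm{Out}(F_n)$ is exact \cite{BGH} and has finite virtual cohomological dimension \cite{CV}. So it is coarsely coherent and weakly coherent, and its torsion-free subgroups of finite index are coarsely regular coherent. Corollary~\ref{C:reg} also applies to the group of Theorem~\ref{T:B}, which is therefore coarsely regular coherent without being exact.

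\end{document}
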